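\documentclass[envcountsame]{llncs}
\makeatletter
\renewcommand*\l@author[2]{}
\renewcommand*\l@title[2]{}
\makeatother
\usepackage{amsmath,amssymb}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\MU}{\mathcal{MU}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\pao}[2]{\langle #1\to #2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\DP}{DP}

\begin{document}
\pagestyle{headings}

\title{On quantified clause-sets of bounded deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{deficiency} $\delta(\Phi)$ of a quantified CNF $\Phi$ is the number of its clauses minus the number of its existential variables, and $\delta^*(\Phi)$ is the largest deficiency of a subformula. Let $\MF_{\delta=k}$ be the class of \emph{minimally false} formulas of deficiency $k$. Kleine B\"uning and Zhao showed that $\MF_{\delta=1}$, and truth of formulas with $\delta^*\le1$, are decidable in polynomial time. For fixed $k\ge2$ they obtained the upper bounds $D^P$ and NP, leaving polynomial-time decidability open. We show that both problems are in P for every fixed $k$, with no restriction on the prefix: they are solvable in time $N^{O(k^22^k)}$ for input size $N$. The proof uses \emph{singular DP-reduction} to decompose the incidence graph of a minimally unsatisfiable clause-set along cuts which no large matching crosses often. The exponent has to grow exponentially: under the Exponential Time Hypothesis neither problem is solvable in time $f(k)\cdot N^{o(2^{k/4})}$, even for five quantifier blocks. Finally, with dependency quantifiers in place of a linear prefix, truth is NEXPTIME-complete already for $\delta^*\le6$.
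\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The deficiency, the number of clauses minus the number of variables, is the basic complexity parameter for minimally unsatisfiable clause-sets; see \cite{KBK09} for a survey. It is always at least $1$ for them \cite{AL86}, and each layer $\MU_{\delta=k}$ is decidable in polynomial time. This was shown for $k=1$ in \cite{DDK98}, for $k=2$ in \cite{KB00}, and for all $k$ in \cite{FKS02}. Szeider \cite{Sz04} then proved fixed-parameter tractability, also for SAT parameterised by the maximal deficiency. This paper answers the corresponding questions for quantified clause-sets (QCNFs):
\begin{itemize}
\item Are truth and minimal falsity decidable in polynomial time, once the (maximal) deficiency is fixed?
\item If so, how does the degree of the polynomial depend on the deficiency?
\end{itemize}

\subsection{Investigations into the deficiency of QCNFs}

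Kleine B\"uning and Zhao \cite{KBZ06} introduced the deficiency of a QCNF, in which only the existential variables are counted. Bounding it restricts neither the number of variables of either kind nor the number of quantifier alternations. They showed that minimal falsity is PSPACE-complete in general, and decidable in polynomial time for deficiency $1$. The latter result was carried over to non-clausal formulas in \cite{KBZ07}.

In \cite{KBZ08} they proved that truth is decidable in polynomial time for maximal deficiency $1$. They also proved that a true formula of maximal deficiency $k$ has a model whose functions use a number of universal variables bounded in terms of $k$. So for fixed $k$ truth is in NP, and minimal falsity is in $D^P$. To our knowledge these have remained the best upper bounds for every $k\ge2$.

The propositional algorithms do not carry over directly. They split on a well-chosen variable, while the prefix of a QCNF dictates which variable comes next. Searching for a short refutation does not help either, since already deficiency $1$ allows formulas which need exponentially long Q-resolution refutations (Example \ref{exp:equality}).

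\subsection{Overview on results}

The starting point is the idea underlying the work of Kullmann and Zhao \cite{KZ13}: singular DP-reduction preserves minimal unsatisfiability and the deficiency, and loses no resolvent, so that structure found in the reduced clause-set can be traced back to the original one. This reduction need not preserve the truth value of a QCNF. We apply it only to the existential part of the matrix, and only to learn the shape of its incidence graph.

Section \ref{sec:split} obtains in this way splittings which lower the deficiency. Section \ref{sec:hier} turns them into the first main result, Theorem \ref{thm:hierMU}: the incidence graph of a minimally unsatisfiable clause-set of deficiency $k$ has a hierarchical decomposition in which every maximum matching crosses every cut $O(k^2)$ times. Section \ref{sec:cert} shows that a true QCNF has a model which is described, up to a few edges, by at most $2^k$ large matchings.

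Section \ref{sec:alg} combines these two facts into the second main result, polynomial-time decision of truth and of minimal falsity (Theorems \ref{thm:truth} and \ref{thm:MF}). The third main result is Theorem \ref{thm:lower} in Section \ref{sec:lower}: under the Exponential Time Hypothesis (ETH) the exponent must be exponential in $k$. Theorem \ref{thm:dqbf} shows that the linear order of the prefix is essential. Open problems are collected in Section \ref{sec:open}.

\subsection{Remarks on related publications}

The use of matchings to satisfy clauses goes back to \cite{AL86} and was developed in \cite{FKS02,Ku03,Sz04}. That splitting lowers the deficiency of nonsingular minimally unsatisfiable clause-sets is known from \cite{KB00,Sz04}; Section \ref{sec:split} puts this into the form needed here. Lemma \ref{lem:normal} refines the theorem on small models from \cite{KBZ08}, the essential addition being the matchings.

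The decompositions of Section \ref{sec:hier} are a variant, for matchings which need not be perfect, of Norine's perfect matching decompositions \cite{No05}; see also \cite{HRW19}. Giannopoulou, Kreutzer and Wiederrecht \cite{GKW21} used dynamic programming on such decompositions to find disjoint alternating paths, and Lemma \ref{lem:dp} follows the same principle. What is new is that minimal unsatisfiability forces small width, and that small width suffices for evaluating a QCNF.

A parameter incomparable with the deficiency, the number of existential variables, is studied in \cite{ELO24,GL26}. Edges of a graph are represented by clashing universal literals already in \cite{ELO24}. Section \ref{sec:lower} uses this device, together with the standard consistency test between two provers.

\section{Preliminaries}
\label{sec:prelim}

The notation is mostly that of \cite{KBK09,KZ13}. Binary trees are rooted, and each of their inner nodes has exactly two children.

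\subsection{Clause-sets}

A \textbf{clause} is a finite set of literals without a complementary pair $x,\ol x$. A \textbf{clause-set} is here a finite family of \emph{named} clauses. A clause keeps its name when literals are removed from it, and two clauses with different names are counted separately even if they have the same literals. We write $\bot$ for the empty clause and $\top$ for the empty clause-set. For a clause-set $F$ let $c(F)$ be the number of clauses, $\var(F)$ the set of occurring variables, $n(F):=\abs{\var(F)}$, and
\[
\delta(F):=c(F)-n(F),\qquad \delta^*(F):=\max_{G\sse F}\delta(G)\ge0.
\]

For a set $U$ of variables, $U*F$ results from $F$ by \textbf{crossing out} all literals over $U$. For a partial assignment $\varphi$, the clause-set $\varphi*F$ results from removing the satisfied clauses and crossing out the assigned variables. For $G\sse F$ the \textbf{quotient} is
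\[
F/G:=\var(G)*(F\sm G).
\]
Since $G$ and $F/G$ share no variable, $F$ is satisfiable if both of them are. For a subset $R$ of $U*F$, $\varphi*F$ or $F/G$, let $\wh R\sse F$ consist of the original clauses with the same names. Counting clauses and variables gives
\begin{equation}\label{eq:add}
\delta(G\cup\wh R)=\delta(G)+\delta(R)\qquad\text{for }R\sse F/G.
\end{equation}

The \textbf{incidence graph} of $F$ has the vertex set $V(F):=F\cup\var(F)$, and an edge $(C,v)$ whenever $v$ occurs in $C$. An edge thus stands for a literal occurrence. It is positive or negative, and an assignment \textbf{satisfies} it if it makes that literal true. A \textbf{matching of} $F$ is a matching $M$ in this graph. Its \textbf{gap} is the number $\gap(M):=c(F)-\abs M$ of uncovered clauses. Note that $M$ leaves exactly $\gap(M)-\delta(F)$ variables uncovered. By the defect form of Hall's theorem the smallest possible gap is $\delta^*(F)$, which is therefore computable in polynomial time.

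\begin{lemma}\label{lem:hall}
If $G\sse F$ and $\delta(G)=\delta^*(F)$, then $F/G$ has a matching of gap $0$. In particular $F/G$ is satisfiable.
\end{lemma}
\begin{proof}
By \eqref{eq:add} we have $\delta^*(F/G)=0$. The edges of a matching can be satisfied simultaneously. \qed
\end{proof}

\subsection{Minimal unsatisfiability}

$\MU$ is the class of unsatisfiable clause-sets all of whose proper subsets are satisfiable. Its elements have no repeated clauses. A variable $v$ is \textbf{singular} for $F$ if one of its literals occurs in exactly one clause $C$, the \textbf{main clause}, and the other occurs in the \textbf{side clauses} $D_1,\dots,D_m$, where $m\ge1$. It is \textbf{1-singular} if $m=1$. A clause-set without singular variables is \textbf{nonsingular}. The clause-set $\DP_v(F)$ is obtained by replacing $C,D_1,\dots,D_m$ with the resolvents $C\diamond D_i:=(C\cup D_i)\sm\set{v,\ol v}$, for those $D_i$ which clash with $C$ only in $v$.

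We need the following known results.

\begin{lemma}\label{lem:known}\mbox{}
\begin{enumerate}
\item\label{k:tarsi} \emph{\cite{AL86}} For $F\in\MU$ and $G\subsetneq F$ we have $\delta(G)<\delta(F)$. In particular $\delta(F)\ge1$. (This also follows from Lemma \ref{lem:hall}.)
\item\label{k:one} \emph{\cite{DDK98}} Every $F\in\MU_{\delta=1}$ with $n(F)\ge1$ has a 1-singular variable.
\item\label{k:sat} \emph{\cite{Sz04}} Satisfiability of clause-sets $F$ with $\delta^*(F)\le k$ is decidable in time $2^k$ times a polynomial in the size of $F$.
\end{enumerate}
\end{lemma}
If $F$ in Part \ref{k:sat} is unsatisfiable, then we also find a minimally unsatisfiable subset within such a time bound, by trying to delete the clauses one by one.

\begin{lemma}[{\cite[Lemma 9]{KZ13}}]\label{lem:sdp}
Let $F$ have no repeated clauses, and let $v$ be singular for $F$, with main clause $C$ and side clauses $D_1,\dots,D_m$. Then $F\in\MU$ holds if and only if
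\begin{enumerate}
\item $\DP_v(F)\in\MU$,
\item each $D_i$ clashes with $C$ only in $v$, and
\item the resolvents $C\diamond D_i$ differ from each other and from the clauses of $F$ in which $v$ does not occur.
\end{enumerate}
In this case $\delta(\DP_v(F))=\delta(F)$.
\end{lemma}

\subsection{Quantified clause-sets}

A \textbf{QCNF} $\Phi=Q.F$ consists of a clause-set $F$ and a prefix $Q$. The prefix is a sequence of distinct variables which includes $\var(F)$, each quantified existentially or universally. A \textbf{model} gives for each existential variable $x$ a boolean function $f_x$ of the universal variables preceding $x$, such that substituting these functions turns $F$ into a tautology. $\Phi$ is \textbf{true} if it has a model. It is \textbf{minimally false}, written $\Phi\in\MF$, if it is false while $Q.G$ is true for all $G\subsetneq F$.

The \textbf{existential part} $F_\exists$ is obtained from $F$ by crossing out all universal variables. We set $\delta(\Phi):=\delta(F_\exists)$ and $\delta^*(\Phi):=\delta^*(F_\exists)$. The \textbf{size} $N$ of $\Phi$ is the total number of variables, clauses and literal occurrences, plus $2$.

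\begin{lemma}\label{lem:aut}
Consider $\Phi=Q.F$.
\begin{enumerate}
\item\label{aut1} If $G\sse F$ and $F_\exists/G_\exists$ is satisfiable, then $Q.F$ is true iff $Q.G$ is true.
\item\label{aut2} If $\Phi\in\MF$, then $\delta^*(\Phi)=\delta(\Phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variables of $F_\exists/G_\exists$ do not occur in $G$. So in a model of $Q.G$ we may replace their functions by constants which satisfy $F\sm G$. This gives Part \ref{aut1}. For Part \ref{aut2} take $G\sse F$ with $\delta(G_\exists)=\delta^*(\Phi)$. By Lemma \ref{lem:hall} and Part \ref{aut1} the formula $Q.G$ is false, whence $G=F$. \qed
\end{proof}

\begin{example}\label{exp:equality}
Take the prefix $\exists x_1\dots x_n\,\forall u_1\dots u_n\,\exists t_1\dots t_n$, the clause $\set{t_1,\dots,t_n}$, and the clauses $\set{x_i,u_i,\ol{t_i}}$, $\set{\ol{x_i},\ol{u_i},\ol{t_i}}$ for $1\le i\le n$. The formula is false, as the choice $u_i:=x_i$ shows. Its existential part is in $\MU_{\delta=1}$, so it belongs to $\MF_{\delta=1}$. These are the equality formulas of \cite{BBH19}, shown there to need Q-resolution refutations of exponential size.
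\end{example}

\section{Splitting via singular DP-reduction}
\label{sec:split}

In this section we show that every $F\in\MU$ with $\delta(F)\ge2$ can be split into two minimally unsatisfiable clause-sets of smaller deficiency. Lemma \ref{lem:nonsing} treats nonsingular $F$, and Lemma \ref{lem:lift} undoes the singular DP-reductions.

\begin{definition}
A \textbf{reducing splitting} of $F\in\MU$ is a triple $(v,F_0,F_1)$ with $v\in\var(F)$, such that for both $\ve\in\set{0,1}$ we have $F_\ve\sse\pao v\ve*F$, $F_\ve\in\MU$ and $\delta(F_\ve)<\delta(F)$.
\end{definition}

\begin{lemma}\label{lem:nonsing}
Let $F\in\MU$ be nonsingular, $v\in\var(F)$ and $\ve\in\set{0,1}$. Then every $K\sse\pao v\ve*F$ with $K\in\MU$ fulfils $\delta(K)<\delta(F)$.
\end{lemma}
\begin{proof}
Suppose $\delta(K)\ge\delta(F)$, and let $G:=\wh K$. Then $\delta(G)\ge\delta(F)-1$. At least two clauses of $F$ are satisfied by $\pao v\ve$, and they lie outside $G$. Thus $G$ is satisfiable, and $F/G$ is not. Choose $R\sse F/G$ with $R\in\MU$. By \eqref{eq:add},
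\[
\delta(G\cup\wh R)\ge\delta(F)-1+\delta(R).
\]
Lemma \ref{lem:known}, Part \ref{k:tarsi}, now forces $G\cup\wh R=F$ and $\delta(R)=1$. So $R$ has at least two clauses, hence at least one variable, and hence a 1-singular variable $w$. As $w$ does not occur in $G$, it is singular for $F$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:lift}
Let $x$ be singular for $F\in\MU$. From a reducing splitting $(v,F_0',F_1')$ of $\DP_x(F)$ we obtain in polynomial time a reducing splitting $(v,F_0,F_1)$ of $F$.
\end{lemma}
\begin{proof}
Let $C$ be the main clause and $D_1,\dots,D_m$ the side clauses of $x$. Fix $\ve$, and let $I$ be the set of $i$ such that $C\diamond D_i$, with $v$ crossed out, is a member of $F_\ve'$. If $I=\emptyset$, then take $F_\ve:=F_\ve'$.

Otherwise $\pao v\ve$ satisfies neither $C$ nor any $D_i$ with $i\in I$, since $v\ne x$ and it does not satisfy their resolvents. Obtain $F_\ve\sse\pao v\ve*F$ from $F_\ve'$ by replacing these resolvents with $C$ and the $D_i$ for $i\in I$, again with $v$ crossed out. Then $x$ is singular for $F_\ve$, and the resolvents on $x$ are exactly the replaced clauses. Since $F_\ve'$ has no repeated clauses, neither has $F_\ve$, and the three conditions of Lemma \ref{lem:sdp} hold for $F_\ve$. So $F_\ve\in\MU$.

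In both cases $\delta(F_\ve)=\delta(F_\ve')<\delta(\DP_x(F))=\delta(F)$. \qed
\end{proof}

\begin{example}
Let $F\in\MU_{\delta=2}$ consist of $\set x$ and the four clauses $\set{\ol x,a,b}$, $\set{\ol x,a,\ol b}$, $\set{\ol x,\ol a,b}$, $\set{\ol x,\ol a,\ol b}$. There is no reducing splitting on $x$, because $\pao x1*F\in\MU_{\delta=2}$. Splitting $\DP_x(F)$ on $a$ gives $\set{\set b,\set{\ol b}}$ on both sides. This lifts to $F_0$ and $F_1$ of the form $\set{\set x,\set{\ol x,b},\set{\ol x,\ol b}}$.
\end{example}

\begin{corollary}\label{cor:split}
Every $F\in\MU$ with $k:=\delta(F)\ge2$ has a reducing splitting, which can be computed in time $2^k$ times a polynomial.
\end{corollary}
\begin{proof}
Apply singular DP-reduction until a nonsingular $F'$ is reached. Each step lowers the numbers of clauses and variables, so this takes polynomial time. By Lemma \ref{lem:sdp} we have $F'\in\MU_{\delta=k}$, and since $k\ge2$ there is some $v\in\var(F')$. The unsatisfiable clause-sets $\pao v\ve*F'$ arise from proper subsets of $F'$ by crossing out one variable. So their maximal deficiency is at most $(k-1)+1$, and we can compute a minimally unsatisfiable subset of each. By Lemma \ref{lem:nonsing} this yields a reducing splitting of $F'$, which Lemma \ref{lem:lift} transports back to $F$ step by step. \qed
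\end{proof}

\section{Hierarchies for the incidence graph}
\label{sec:hier}

We now construct decompositions whose cuts contain few edges of any matching with small gap. Subsection \ref{sec:hier1} handles deficiency $1$, Subsection \ref{sec:hierk} all of $\MU$, and Subsection \ref{sec:hiergen} arbitrary clause-sets.

\begin{definition}
A \textbf{hierarchy} on a finite set $V\ne\emptyset$ is a binary tree whose leaves are the elements of $V$. Each node is identified with the set of leaves below it, and these sets are called the \textbf{parts}. A \textbf{hierarchy for} a clause-set $F\ne\top$ is a hierarchy on $V(F)$. For $S\sse V(F)$, the \textbf{cut} $\partial S$ is the set of edges with exactly one end in $S$.
\end{definition}
Hierarchies on two disjoint sets are \textbf{joined} by placing them under a new root. The \textbf{restriction} of a hierarchy to a non-empty $U\sse V$ is the hierarchy whose parts are the non-empty intersections of the old parts with $U$.

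\begin{example}
The clauses $\set{v_1,\dots,v_{i-1},\ol{v_i}}$ for $1\le i\le n$, together with $\set{v_1,\dots,v_n}$, form an element of $\MU_{\delta=1}$. Its incidence graph contains a complete bipartite graph with $\lfloor n/2\rfloor$ vertices on each side. So the deficiency does not bound the treewidth. This is why we count in a cut only the edges of one large matching.
\end{example}

\subsection{Deficiency one}
\label{sec:hier1}

\begin{lemma}\label{lem:hier1}
For $F\in\MU_{\delta=1}$ we can compute in polynomial time a hierarchy such that $\abs{M\cap\partial S}\le\gap(M)+2$ for all matchings $M$ of $F$ and all parts $S$.
\end{lemma}
\begin{proof}
Call a variable in $S$ \emph{open} if it occurs in a clause outside $S$. By induction on $n(F)$ we construct a hierarchy in which every part satisfies:
\begin{center}
$(*)$\quad it has at most one open variable, and at most one more clause than variables.
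\end{center}
For $F=\set\bot$ take a single leaf. Otherwise let $x$ be a 1-singular variable, occurring in $C$ and $D$, and let $R:=C\diamond D$. Take the hierarchy for $\DP_x(F)\in\MU_{\delta=1}$, and replace the leaf $R$ by the tree with the parts
\[
\set C,\quad\set x,\quad\set D,\quad\set{C,x},\quad\set{C,x,D}.
\]
The first four of them satisfy $(*)$. Every old part which contained $R$ now contains $C,x,D$ instead. This does not change the difference between its numbers of clauses and variables, and $x$ is not open in it. A variable other than $x$ occurs in $C$ or $D$ iff it occurs in $R$. So the open variables of all old parts are unchanged, and $(*)$ is preserved.

Now consider a part $S$ and a matching $M$ of gap $g$. Let $M$ have $i$ edges inside $S$. Among its edges in $\partial S$, let $a$ have their variable in $S$ and $b$ have their clause in $S$. Then $a\le1$ by $(*)$. The part $S$ has at least $i+b$ clauses. It has at most $i+a+(g-1)$ variables, since $M$ leaves $g-1$ variables uncovered. So $(*)$ gives $b\le a+g$, and thus $a+b\le g+2$. \qed
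\end{proof}

\subsection{Arbitrary deficiency}
\label{sec:hierk}

The two sides of a splitting may overlap heavily, and many edges may leave each of them. However, a matching of small gap has to use nearly all variables of a side for the clauses of that side.

\begin{theorem}\label{thm:hierMU}
For $F\in\MU$ with $\delta(F)\le k$ we can compute, in time $2^{O(k)}$ times a polynomial, a hierarchy such that for all matchings $M$ of $F$ and all parts $S$
\[
\abs{M\cap\partial S}\le k\cdot(\gap(M)+k+1).
\]
\end{theorem}
\begin{proof}
We use induction on $k$. For $\delta(F)=1$ apply Lemma \ref{lem:hier1}. Otherwise $k\ge2$, and Corollary \ref{cor:split} yields a reducing splitting $(v,F_0,F_1)$. Via the names of the clauses we regard $V_\ve:=V(F_\ve)$ as a subset of $V(F)\sm\set v$. The subgraph induced by $V_\ve$ is the incidence graph of $F_\ve$, and a clause in $V_\ve$ has no neighbour outside $V_\ve$ except possibly $v$.

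The clause-set $\wh{F_0}\cup\wh{F_1}$ is unsatisfiable and hence equals $F$. So
\[
V(F)=V_0\cup V_1\cup\set v.
\]
Moreover $V_1\sm V_0\ne\emptyset$, since the clauses containing $\ol v$ are not in $V_0$. Let $H_\ve$ be the hierarchy for $F_\ve$ given by the induction hypothesis for $k-1$. Join $H_0$ with the restriction of $H_1$ to $V_1\sm V_0$, and join the result with the leaf $v$. The whole recursion has fewer than $2^k$ calls, which gives the time bound.

Consider a matching $M$ of gap $g$, and let $M_\ve$ consist of its edges inside $V_\ve$. A clause of $F_\ve$ not covered by $M_\ve$ is either not covered by $M$ or matched to $v$. So $M_\ve$ has gap at most $g+1$ as a matching of $F_\ve$. By the induction hypothesis, every part $S$ of $H_\ve$ fulfils
\begin{equation}\label{eq:ind}
\abs{M_\ve\cap\partial S}\le(k-1)(g+k+1).
\end{equation}
Furthermore $M_0$ leaves at most $g+1-\delta(F_0)\le g$ variables of $F_0$ uncovered. Every edge of $M\cap\partial V_0$ contains one of these variables or $v$, whence
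\begin{equation}\label{eq:side}
\abs{M\cap\partial V_0}\le g+1.
\end{equation}
There are three kinds of parts.
\begin{enumerate}
\item The cuts of $V(F)$, $V_0\cup V_1$ and $\set v$ contain at most one edge of $M$.
\item For a part $S$ of $H_0$, every edge of $M\cap\partial S$ lies in $M_0\cap\partial S$ or in $\partial V_0$.
\item For a part $S$ of $H_1$, an edge of $M$ leaving $S\sm V_0$ ends in $V_0$, in $v$, or in $V_1\sm S$. So it lies in $\partial V_0$, or is the edge of $M$ at $v$, or lies in $M_1\cap\partial S$.
\end{enumerate}
By \eqref{eq:ind} and \eqref{eq:side}, in each case the number of edges is at most
\[
(k-1)(g+k+1)+g+2\le k(g+k+1).
\]
\qed
\end{proof}

\subsection{Without minimal unsatisfiability}
\label{sec:hiergen}

The existential part of a minimally false QCNF need not be minimally unsatisfiable. So we peel off minimally unsatisfiable layers, until the rest can be satisfied independently.

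\begin{corollary}\label{cor:hier}
Given a clause-set $F$ with $\delta^*(F)\le k$, we can compute in time $2^{O(k)}$ times a polynomial:
\begin{enumerate}
\item some $G\sse F$ such that $F/G$ is satisfiable;
\item in case $G\ne\top$, a hierarchy for $G$ such that $\abs{M\cap\partial S}\le3k^2+3k$ for all parts $S$ and all matchings $M$ of $G$ with $\gap(M)\le k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $G_0:=\top$. As long as $F/G_{j-1}$ is unsatisfiable, choose $K_j\sse F/G_{j-1}$ with $K_j\in\MU$, and set $G_j:=G_{j-1}\cup\wh{K_j}$. By \eqref{eq:add} we have
\[
j\le\delta(K_1)+\dots+\delta(K_j)=\delta(G_j)\le k\quad\text{and}\quad\delta^*(F/G_j)\le k-\delta(G_j)\le k.
\]
So Lemma \ref{lem:known}, Part \ref{k:sat}, applies in every round, and the process stops with some $G:=G_s$, where $s\le k$. The set $V(G_j)$ is the disjoint union of $V(G_{j-1})$ and $V(K_j)$. Join the hierarchies for $K_1,\dots,K_s$ from Theorem \ref{thm:hierMU} one after another. The parts of the result are the sets $V(G_j)$ and the parts for the individual $K_j$.

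Let $M$ be a matching of $G$ with gap at most $k$. No clause of $G_j$ has a neighbour outside $V(G_j)$. So the edges of $M$ inside $V(G_j)$ form a matching of $G_j$ with gap at most $k$, and they leave at most $k-\delta(G_j)\le k$ variables of $G_j$ uncovered. Therefore
\[
\abs{M\cap\partial V(G_j)}\le k,\qquad\text{and hence}\qquad\abs{M\cap\partial V(K_j)}\le2k.
\]
Let $M_j$ consist of the edges of $M$ inside $V(K_j)$. A clause of $K_j$ not covered by $M_j$ is not covered by $M$, or is covered by an edge in $\partial V(G_{j-1})$. So $M_j$ is a matching of $K_j$ with gap at most $2k$. For a part $S$ of the hierarchy for $K_j$ we obtain $\abs{M\cap\partial S}\le2k+k(2k+k+1)=3k^2+3k$. \qed
\end{proof}

\section{Models given by matchings}
\label{sec:cert}

We return to QCNFs. Subsection \ref{sec:certdef} describes models by sets of edges, subject to conditions at single vertices. Subsection \ref{sec:certex} shows that these sets can be chosen close to matchings of small gap.

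\subsection{Certificates}
\label{sec:certdef}

\begin{definition}
A \textbf{query tree} for a prefix $Q$ is a binary decision tree over the universal variables, in which along every path the queried variables are distinct and appear in the order of $Q$. A leaf $\lambda$ is identified with the partial assignment leading to it. For an existential variable $x$ we write $\lambda\sim_x\mu$ if the leaves $\lambda,\mu$ do not give opposite values to any variable preceding $x$.
\end{definition}
The relation $\sim_x$ is an equivalence relation. Indeed, follow the path to a leaf as long as the queried variables precede $x$; then two leaves are related iff their paths stop at the same node.

\begin{definition}\label{def:cert}
A \textbf{certificate} for $\Phi=Q.F$ on a query tree $T$ assigns to each leaf $\lambda$ a set $J_\lambda$ of edges of the incidence graph of $F_\exists$, such that:
\begin{itemize}
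\item[\rm(C)] For each clause $C$: if $\lambda$ does not satisfy $C$ (as a clause of $F$), then $J_\lambda$ contains an edge at $C$.
\item[\rm(V)] For each variable $x$ of $F_\exists$: if $\lambda\sim_x\mu$, including the case $\lambda=\mu$, then all edges at $x$ in $J_\lambda\cup J_\mu$ have the same sign.
\end{itemize}
\end{definition}

\begin{example}
Let $F$ consist of $C=\set{u,x}$ and $D=\set{\ol u,\ol x}$, and let $T$ query $u$. For the prefix $\forall u\exists x$ a certificate is given by $J_{\pao u0}=\set{(C,x)}$ and $J_{\pao u1}=\set{(D,x)}$. For the prefix $\exists x\forall u$ the two leaves are related by $\sim_x$, and (V) fails.
\end{example}

\begin{lemma}\label{lem:sound}
A QCNF which has a certificate is true.
\end{lemma}
\begin{proof}
Every total assignment $\beta$ to the universal variables extends exactly one leaf $\lambda(\beta)$. Set $f_x(\beta):=1$ iff there is $\mu\sim_x\lambda(\beta)$ such that $J_\mu$ contains a positive edge at $x$. If $\beta$ and $\beta'$ agree on the variables preceding $x$, then $\lambda(\beta)\sim_x\lambda(\beta')$, and so $f_x(\beta)=f_x(\beta')$. By (V) the values $f_x(\beta)$ satisfy all edges of $J_{\lambda(\beta)}$. By (C) they satisfy, together with $\beta$, all clauses. \qed
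\end{proof}

\subsection{Existence of small certificates}
\label{sec:certex}

We follow a model through the prefix, and let every relevant move use up one clause which it satisfies. Further clauses satisfied by the same move must stay in the formula, since the matching has to cover almost all of them too. This is the purpose of the subset $A$ below, which holds the clauses still to be satisfied.

\begin{lemma}\label{lem:normal}
Consider $Q.F$ with $\delta^*(F_\exists)\le k$, and $A\sse F$ such that $Q.A$ is true. Then there is a query tree of height at most $k$, and for each leaf $\lambda$ there are an assignment $\alpha_\lambda$ to all existential variables of $Q$ and a matching $M_\lambda$ of $F_\exists$, such that:
\begin{enumerate}
\item\label{n1} $\lambda\cup\alpha_\lambda$ satisfies $A$;
\item\label{n2} $\alpha_\lambda(x)=\alpha_\mu(x)$ whenever $\lambda\sim_x\mu$;
\item\label{n3} $\alpha_\lambda$ satisfies all edges of $M_\lambda$, and $\gap(M_\lambda)\le k$.
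\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $c(F)$ plus the length of $Q$, for all $k\ge0$ and all $A$ simultaneously. If $F=\top$ or $Q$ is empty, then $A=\top$ and $c(F)\le k$. In this case a single leaf, any assignment and the empty matching suffice. So assume $F\ne\top$, and let $Q$ consist of the variable $z$ followed by $Q'$.

Suppose first that some $G\subsetneq F$ has $\delta(G_\exists)=\delta^*(F_\exists)$. By Lemma \ref{lem:hall} there is a matching $M^*$ of $F_\exists/G_\exists$ with gap $0$. Apply the induction hypothesis to $Q.G$ and $A\cap G$. Add $M^*$ to every $M_\lambda$, and change every $\alpha_\lambda$ on the variables of $M^*$ so that it satisfies the edges of $M^*$. These variables do not occur in $G$, and their new values do not depend on $\lambda$. So all three properties hold.

From now on we may thus assume
\begin{equation}\label{eq:drop}
\delta(G_\exists)\le k-1\qquad\text{for all }G\subsetneq F.
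\end{equation}
Taking $G=\top$ shows $k\ge1$. We distinguish four cases.
\begin{enumerate}
\item \emph{$z$ does not occur in $F$.} Apply the induction hypothesis to $Q'.F$ and $A$. If $z$ is existential, set $\alpha_\lambda(z):=0$ for all $\lambda$.

\item \emph{$z$ is existential and occurs in $F$.} Choose $\ve$ such that $Q'.(\pao z\ve*A)$ is true. We may assume that $\pao z\ve$ satisfies some $C\in F$. For otherwise the opposite value satisfies a clause, and it can be chosen instead, since then $\pao z{1-\ve}*A\sse\pao z\ve*A$. Let
\[
F':=\set z*(F\sm\set C),\qquad A':=\pao z\ve*A\sse F'.
\]
Crossing out one variable raises deficiencies by at most $1$, so $\delta^*(F'_\exists)\le k$ by \eqref{eq:drop}. Apply the induction hypothesis to $Q'.F'$ and $A'$. Then set $\alpha_\lambda(z):=\ve$ and add the edge $(C,z)$ to $M_\lambda$, for all $\lambda$. The gaps do not change.

\item \emph{$z$ is universal and occurs in $F$ in exactly one sign.} Let $F':=\set z*F$ and $A':=\set z*A$. Then $Q'.A'$ is true, since $A'$ results from $A$ by falsifying the occurring literal of $z$. We have $F'_\exists=F_\exists$, and the objects obtained for $Q'.F'$ and $A'$ also serve for $Q.F$ and $A$.

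\item \emph{$z$ is universal and occurs in $F$ in both signs.} For $\ve\in\set{0,1}$ choose $C_\ve\in F$ satisfied by $\pao z\ve$, and let
\[
F^\ve:=\set z*(F\sm\set{C_\ve}),\qquad A^\ve:=\pao z\ve*A\sse F^\ve.
\]
Both $Q'.A^\ve$ are true. No existential variable has been crossed out, so $\delta^*(F^\ve_\exists)\le k-1$ by \eqref{eq:drop}. Apply the induction hypothesis with $k-1$ to both, and place the two trees under a root which queries $z$. Property \ref{n1} is clear. Property \ref{n3} holds, since only $C_\ve$ is added to the uncovered clauses. Leaves from different subtrees disagree on $z$, which precedes all existential variables. So they are never related, and Property \ref{n2} holds as well. \qed
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:cert}
Every true $\Phi=Q.F$ with $\delta^*(\Phi)\le k$ has a certificate on a query tree of height at most $k$, in which each $J_\lambda$ consists of a matching of $F_\exists$ with gap at most $k$ and of at most $k$ further edges.
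\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:normal} with $A=F$. A clause which is neither covered by $M_\lambda$ nor satisfied by $\lambda$ has an edge satisfied by $\alpha_\lambda$. Obtain $J_\lambda$ from $M_\lambda$ by adding one such edge for each of these at most $k$ clauses. Then (C) holds. Since $\alpha_\lambda$ satisfies all edges of $J_\lambda$, Property \ref{n2} gives (V). \qed
\end{proof}

\section{Polynomial-time decision}
\label{sec:alg}

Once the query tree is fixed, the prefix enters Definition \ref{def:cert} only through the relations $\sim_x$. So a certificate can be assembled in any order of the vertices, and we use the order given by a hierarchy.

\begin{lemma}\label{lem:dp}
Let $\Phi=Q.F$ with $F\ne\top$ have size $N$. Given a query tree $T$ with $t$ leaves, a hierarchy for $F_\exists$ and an integer $w\ge1$, we can decide in time $N^{O(wt)}$ whether there is a certificate on $T$ with $\abs{J_\lambda\cap\partial S}\le w$ for all leaves $\lambda$ and all parts $S$. If so, we can compute one within the same time.
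\end{lemma}
\begin{proof}
For a part $S$ let $E(S)$ be the set of edges with at least one end in $S$. A \emph{partial certificate} for $S$ is a family $(J_\lambda)_\lambda$ of subsets of $E(S)$ which fulfils (C) and (V) at the vertices in $S$, and which fulfils $\abs{J_\lambda\cap\partial S'}\le w$ for all $\lambda$ and all parts $S'\sse S$. Its \emph{trace} is $(J_\lambda\cap\partial S)_\lambda$. There are fewer than $N$ edges, and so at most $N^{wt}$ possible traces. We compute the set of traces for every part, from the leaves of the hierarchy upwards.

If $S$ is a single vertex, then $E(S)=\partial S$, and we test all candidates directly.

Let $S$ have the children $S_1,S_2$, and let $X$ be the set of edges between them. Then
\[
E(S_1)\cap E(S_2)=\partial S_1\cap\partial S_2=X,\qquad\partial S=(\partial S_1\cup\partial S_2)\sm X.
\]
The conditions for the vertices and parts within $S_i$ involve only edges of $E(S_i)$. Hence the partial certificates for $S$ are exactly the leafwise unions of partial certificates for $S_1$ and $S_2$ which agree on $X$, subject to the bound $w$ for $\partial S$. So the traces for $S$ are exactly the families $((B^1_\lambda\cup B^2_\lambda)\sm X)_\lambda$ with all members of size at most $w$, where $(B^i_\lambda)_\lambda$ is a trace for $S_i$ and $B^1_\lambda\cap X=B^2_\lambda\cap X$ for all $\lambda$. They are found by inspecting at most $N^{2wt}$ pairs.

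There are fewer than $2N$ parts, and the required certificate exists iff the root has a trace. To recover it, store with each trace one pair which produced it. \qed
\end{proof}

\begin{theorem}\label{thm:truth}
For $k\ge1$, truth of QCNFs $\Phi$ of size $N$ with $\delta^*(\Phi)\le k$ is decidable in time $N^{O(k^22^k)}$.
\end{theorem}
\begin{proof}
Let $\Phi=Q.F$, and apply Corollary \ref{cor:hier} to $F_\exists$. By Lemma \ref{lem:aut}, Part \ref{aut1}, we may delete all clauses outside the computed subset, and this does not raise $\delta^*$. If no clause remains, then $\Phi$ is true. Otherwise we now have a hierarchy for $F_\exists$ in which each cut contains at most $3k^2+3k$ edges of any matching with gap at most $k$.

There are at most $N^{2^k}$ query trees of height at most $k$, each with at most $2^k$ leaves. Run the algorithm of Lemma \ref{lem:dp} on each of them with $w:=3k^2+4k$, and accept iff some run finds a certificate. If we accept, then $\Phi$ is true by Lemma \ref{lem:sound}. Conversely, if $\Phi$ is true, then the certificate of Corollary \ref{cor:cert} fulfils $\abs{J_\lambda\cap\partial S}\le(3k^2+3k)+k=w$ for all $\lambda$ and $S$. So we accept. \qed
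\end{proof}

\begin{theorem}\label{thm:MF}
For $k\ge1$, membership in $\MF_{\delta=k}$ is decidable in time $N^{O(k^22^k)}$. In particular $\MF_{\delta=k}$ is in $\mathrm P$ for every fixed $k$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:aut}, Part \ref{aut2}, we can reject $\Phi=Q.F$ unless $\delta(\Phi)=\delta^*(\Phi)=k$. In the remaining case Theorem \ref{thm:truth} applies to $\Phi$ and to all $Q.(F\sm\set C)$ for $C\in F$. \qed
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Subsection \ref{sec:selectors} introduces a gadget which chooses among arbitrarily many clauses at no cost in deficiency. We use it in Subsection \ref{sec:exponent} to bound the exponent from below, and in Subsection \ref{sec:dqbf} for dependency quantifiers.

\subsection{Selectors}
\label{sec:selectors}

\begin{definition}
A \textbf{selector} is given by
\begin{itemize}
\item a binary decision tree whose inner nodes query pairwise different existential variables, the \textbf{switches};
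\item one further existential variable $h$, the \textbf{output};
\item for each leaf $\ell$ a clause $L(\ell)$ over universal variables, its \textbf{label}.
\end{itemize}
It has one clause $P(\ell)\cup L(\ell)\cup\set{\ol h}$ for each leaf $\ell$. Here $P(\ell)$ is the clause falsified exactly by those assignments to the switches which lead to $\ell$.
\end{definition}
An assignment to the switches \textbf{selects} exactly one leaf $\ell$, and then the clauses of the selector reduce to the implication $h\to L(\ell)$.

\begin{lemma}\label{lem:seldef}
Let $F$ consist of selectors with pairwise disjoint sets of existential variables, and of $d$ further clauses whose only existential variables are outputs. Then $\delta(F_\exists)=\delta^*(F_\exists)=d$.
\end{lemma}
\begin{proof}
In each selector match every switch to the clause of the rightmost leaf of its left subtree, and match the output to the clause of the rightmost leaf of the whole tree. Together this is a matching of $F_\exists$ with gap $d$ which covers all variables. \qed
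\end{proof}

\subsection{The exponent grows exponentially}
\label{sec:exponent}

Let $\Gamma$ be a simple graph with vertex set $W\ne\emptyset$, and let $r\ge1$. We construct a QCNF $\Phi(\Gamma,r)$, viewed as the usual game. The existential player first writes down two tables with $2^r$ vertices each. The universal player then inspects one entry of each table. Only the checking of the $r$-bit addresses and one comparison contribute to the deficiency.

An \textbf{address} is an element of $\set{0,1}^r$, and a \textbf{test} is a pair $\tau=(j,\ve)$ with $1\le j\le r$ and $\ve\in\set{0,1}$. For each \textbf{side} $\sigma\in\set{1,2}$ there is a selector with output $h_\sigma$, whose tree has three layers.
\begin{enumerate}
\item The top tree has $2r+1$ leaves. Of these, $2r$ are leaves of the selector, the \textbf{jokers}, one for each test.
\item The remaining one is the root of the address tree, which has one leaf for each address.
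\item Each address $a$ is the root of a value tree, whose leaves are the \textbf{entries} $(a,y)$ for $y\in W$.
\end{enumerate}
The switches of the two address trees are \textbf{late}, and all others are \textbf{early}.

An entry $(a,y)$ \textbf{passes} the test $(j,\ve)$ iff $a_j=\ve$. The joker for $\tau$ passes all tests except $\tau$. A leaf of side $1$ and a leaf of side $2$ are \textbf{compatible} if at least one of them is a joker, or if they are entries $(a,y)$ and $(b,z)$ such that
\[
(a=b\text{ and }y=z)\quad\text{or}\quad(a\ne b\text{ and }y,z\text{ are adjacent in }\Gamma).
\]
The universal variables are $p^\sigma_j$ and $q^\sigma_\tau$ for all $\sigma,j,\tau$, and $u_{\ell_1,\ell_2}$ for each compatible pair $(\ell_1,\ell_2)$. The label of a leaf of side $\sigma$ contains $q^\sigma_\tau$ for each test $\tau$ it passes. In addition, for each compatible pair we put $u_{\ell_1,\ell_2}$ into $L(\ell_1)$ and $\ol{u_{\ell_1,\ell_2}}$ into $L(\ell_2)$.

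Besides the two selectors, $\Phi(\Gamma,r)$ has the \textbf{link clause} $\set{h_1,h_2}$, and for each side $\sigma$ and each test $\tau=(j,\ve)$ the \textbf{test clause}
\[
(p^\sigma_j=\ve)\wedge q^\sigma_\tau\;\to\;h_\sigma.
\]
The prefix is
\[
\exists\,(\text{early switches})\ \ \forall p\ \ \exists\,(\text{late switches})\ \ \forall q,u\ \ \exists h_1,h_2.
\]
The size is polynomial in $2^r$ and $\abs W$, and $\delta=\delta^*=4r+1$ by Lemma \ref{lem:seldef}.

\begin{lemma}\label{lem:clique}\mbox{}
\begin{enumerate}
\item\label{cl1} $\Phi(\Gamma,r)$ is true iff $\Gamma$ has a clique with $2^r$ vertices.
\item\label{cl2} Removal of any one clause from $\Phi(\Gamma,r)$ yields a true formula.
\end{enumerate}
Thus $\Phi(\Gamma,r)\in\MF_{\delta=4r+1}$ iff $\Gamma$ has no such clique.
\end{lemma}
\begin{proof}
Consider the position after the first three blocks, with selected leaves $\ell_1,\ell_2$. Outside the selectors the outputs occur only positively. So it is optimal to give $h_\sigma$ the truth value of $L(\ell_\sigma)$. With this choice the selectors are satisfied, and we have:
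\begin{itemize}
\item The link clause holds for all values of $q,u$ iff $L(\ell_1)$ and $L(\ell_2)$ clash, that is, iff $\ell_1,\ell_2$ are compatible.
\item The test clause for $\sigma$ and $\tau=(j,\ve)$ holds for all values of $q,u$ iff $p^\sigma_j\ne\ve$ or $\ell_\sigma$ passes $\tau$.
\end{itemize}
In particular an entry $(a,y)$ meets all test clauses of its side $\sigma$ iff $a=p^\sigma$, where $p^\sigma:=(p^\sigma_1,\dots,p^\sigma_r)$.

For Part \ref{cl1} let first $(y_a)_a$ be a clique, indexed by the addresses. On both sides set the early switches so that the top tree leads to the address tree, and the value tree of $a$ leads to $(a,y_a)$. Let the late switches of side $\sigma$ lead to $p^\sigma$. Then the selected entries are compatible and have the right addresses.

Conversely consider a winning strategy. Its early switches select no joker, since the joker for $(j,\ve)$ on side $\sigma$ loses against $p^\sigma_j=\ve$. They also fix in the value tree of each $a$ on side $\sigma$ an entry $(a,y^\sigma_a)$. Against $p^1=a$ and $p^2=b$ the strategy must select $(a,y^1_a)$ and $(b,y^2_b)$, and these must be compatible. The case $a=b$ gives $y^1_a=y^2_a$. The case $a\ne b$ then shows that the $2^r$ vertices $y^1_a$ are pairwise adjacent.

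For Part \ref{cl2} say that side $\sigma$ plays \emph{honestly} if it selects some entry with address $p^\sigma$ and gives $h_\sigma$ the value of the label. This satisfies the selector and all test clauses of that side.
\begin{itemize}
\item If the link clause is removed, then both sides play honestly.
\item If the test clause for $\sigma$ and $\tau$ is removed, then side $\sigma$ selects the joker for $\tau$ and gives $h_\sigma$ the value of its label, while the other side plays honestly. The joker passes all remaining tests and is compatible with every leaf.
\item If the selector clause of a leaf $\ell$ of side $\sigma$ is removed, then side $\sigma$ always selects $\ell$ and sets $h_\sigma:=1$, while the other side plays honestly.
\end{itemize}
In each case all remaining clauses are satisfied. \qed
\end{proof}

Deciding whether a graph with $n$ vertices has a clique with $\kappa$ vertices is W[1]-hard in the parameter $\kappa$. Under ETH it cannot be done in time $f(\kappa)\cdot n^{o(\kappa)}$ for any computable $f$ \cite{CHKX06}; see also \cite{CFK15}.

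\begin{theorem}\label{thm:lower}
Consider QCNFs with prefix of the form $\exists\forall\exists\forall\exists$ and with $\delta=\delta^*=k$.
\begin{enumerate}
\item In the parameter $k$, truth is $\mathrm{W[1]}$-hard and minimal falsity is $\mathrm{coW[1]}$-hard.
\item Under ETH, neither is decidable in time $f(k)\cdot N^{o(2^{k/4})}$ for any computable $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a graph with $n$ vertices and $2\le\kappa\le n$, and let $r:=\lceil\log_2\kappa\rceil$. Obtain $\Gamma$ by adding $2^r-\kappa$ new vertices, each adjacent to all other vertices. Then $\Gamma$ has a clique of size $2^r$ iff the given graph has one of size $\kappa$. The formula $\Phi(\Gamma,r)$ is computable in time $n^{O(1)}$, and $k=4r+1$ fulfils $\kappa\le2^{k/4}\le3\kappa$. Both parts now follow from Lemma \ref{lem:clique}. \qed
\end{proof}

\subsection{Dependency quantifiers}
\label{sec:dqbf}

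A dependency-quantified formula has the form $\forall Y\,\exists x_1(D_1)\dots\exists x_n(D_n).\psi$ with arbitrary sets $D_i\sse Y$. It is true if there are functions $f_i$ of the variables in $D_i$ whose substitution for the $x_i$ makes $\psi$ a tautology. Deciding truth is NEXPTIME-complete \cite{PRA01}. If $\psi$ is a clause-set, then we speak of a \textbf{DQCNF} and define $\delta$ and $\delta^*$ as before.

\begin{theorem}\label{thm:dqbf}
Truth of DQCNFs with $\delta^*\le6$ is $\mathrm{NEXPTIME}$-complete.
\end{theorem}
\begin{proof}
Only hardness has to be shown. Let $\Psi$ be a formula as above. Apply the Tseitin translation to $\neg\psi$ and negate again, making the new variables universal and putting them into no $D_i$. So we may assume
\[
\psi=\bigvee_{s=1}^m(l_{s,1}\wedge l_{s,2}\wedge l_{s,3})
\]
with $m\ge1$ and literals $l_{s,j}$. In the new formula the variables $x_1,\dots,x_n$ become \emph{universal}. Its other universal variables are those of $Y$, and new variables $w=(w_1,\dots,w_m)$ and $e_1,\dots,e_m$. We use the following selectors, all of whose outputs depend on all universal variables.
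\begin{itemize}
\item $X_i$, for $1\le i\le n$, has output $g_i$ and two leaves, labelled $\set{x_i}$ and $\set{\ol{x_i}}$. Its switch depends on $D_i$.
\item $B$ has output $g_0$ and leaves $1,\dots,m$. The label of $s$ is the clause over $w$ falsified only by the $s$-th unit vector. The switches depend on $Y\cup\set{x_1,\dots,x_n}$.
\item $A_j$, for $0\le j\le3$, has output $h_j$ and leaves $1,\dots,m$. The label of $s$ is $\set{e_s}$ for $j=0$, and $\set{\ol{e_s},l_{s,j}}$ for $j\ge1$. The switches depend on $w$.
\end{itemize}
We add the six clauses $\set{h_0,h_j}$ and $\set{g_0,g_1,\dots,g_n,h_j}$ for $j\in\set{1,2,3}$. By Lemma \ref{lem:seldef} we have $\delta^*=6$. As before we may assume that every output has the value of the selected label.

Let $f_1,\dots,f_n$ witness that $\Psi$ is true. Let $X_i$ select the label which is false iff $x_i=f_i$. Let $B$ select the index of a true term of $\psi$ if there is one, and $1$ otherwise. Let every $A_j$ select $s$ if $w$ is the $s$-th unit vector, and $1$ if $w$ is no unit vector. All $A_j$ select the same leaf, so the clauses $\set{h_0,h_j}$ hold. Suppose that $g_0,\dots,g_n$ are all false. Then $x_i=f_i$ for all $i$, so $B$ selects a true term $s$, and $w$ is the $s$-th unit vector. Hence $h_1,h_2,h_3$ are true, and the other three clauses hold as well.

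Conversely, consider a model of the new formula, and let $s_j(w)$ be the leaf selected by $A_j$. If $s_j(w)\ne s_0(w)$ for some $w$ and $j$, then the two labels can be falsified together without changing $w$, which violates $\set{h_0,h_j}$. So $s_j=s_0$ for all $j$. Let $f_i$ be the value of $x_i$ which falsifies the label selected by $X_i$; this is a function of $D_i$.

Given any values for $Y$, set $x_i:=f_i$ for all $i$. Then choose $w$ falsifying the label selected by $B$, and set all $e_s:=1$. Now $g_0,\dots,g_n$ are false, so $h_1,h_2,h_3$ are true. This means that the term with index $s_0(w)$ is true. Hence $f_1,\dots,f_n$ witness that $\Psi$ is true. \qed
\end{proof}

\section{Conclusion and open problems}
\label{sec:open}

For every fixed $k$, truth of QCNFs with maximal deficiency at most $k$ and membership in $\MF_{\delta=k}$ are decidable in polynomial time. Unlike in the propositional case, the degree of the polynomial must grow with $k$ under ETH, and the growth $2^{O(k)}$ which we obtain cannot be improved to $2^{o(k)}$. The following questions remain.
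\begin{enumerate}
\item What is the correct base in the exponent? Theorems \ref{thm:truth} and \ref{thm:lower} place it between $2^{1/4}$ and $2$.
\item The lower bound uses five quantifier blocks and long clauses.
  \begin{enumerate}
  \item Is an exponent polynomial in $k$ possible for the prefix $\exists\forall\exists$?
  \item Is truth fixed-parameter tractable in $k$ if $F_\exists\in\MU_{\delta=k}$?
  \end{enumerate}
\item Can the bound of Theorem \ref{thm:hierMU} be improved to $O(\gap(M)+k)$?
\item What is the smallest maximal deficiency for which truth of DQCNFs is NEXPTIME-hard?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AL86} R.~Aharoni and N.~Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. \emph{Journal of Combinatorial Theory, Series A}, 43:196--204, 1986.

\bibitem{BBH19} O.~Beyersdorff, J.~Blinkhorn, and L.~Hinde. Size, cost, and capacity: A semantic technique for hard random QBFs. \emph{Logical Methods in Computer Science}, 15(1), 2019.

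\bibitem{CHKX06} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{Journal of Computer and System Sciences}, 72:1346--1367, 2006.

\bibitem{CFK15} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DDK98} G.~Davydov, I.~Davydova, and H.~Kleine B\"uning. An efficient algorithm for the minimal unsatisfiability problem for a subclass of CNF. \emph{Annals of Mathematics and Artificial Intelligence}, 23:229--245, 1998.

\bibitem{ELO24} L.~Eriksson, V.~Lagerkvist, G.~Osipov, S.~Ordyniak, F.~Panolan, and M.~Rychlicki. Solving quantified Boolean formulas with few existential variables. arXiv:2405.06485, 2024.

\bibitem{FKS02} H.~Fleischner, O.~Kullmann, and S.~Szeider. Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference. \emph{Theoretical Computer Science}, 289:503--516, 2002.

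\bibitem{GKW21} A.~C. Giannopoulou, S.~Kreutzer, and S.~Wiederrecht. Excluding a planar matching minor in bipartite graphs. arXiv:2106.00703, 2021.

\bibitem{GL26} A.~Grigorjew and M.~Lampis. $d$-QBF with few existential variables revisited. arXiv:2603.08826, 2026.

\bibitem{HRW19} M.~Hatzel, R.~Rabinovich, and S.~Wiederrecht. Cyclewidth and the grid theorem for perfect matching width of bipartite graphs. arXiv:1902.01322, 2019.

\bibitem{KB00} H.~Kleine B\"uning. On subclasses of minimal unsatisfiable formulas. \emph{Discrete Applied Mathematics}, 107:83--98, 2000.

\bibitem{KBK09} H.~Kleine B\"uning and O.~Kullmann. Minimal unsatisfiability and autarkies. In \emph{Handbook of Satisfiability}, chapter 11. IOS Press, 2009.

\bibitem{KBZ06} H.~Kleine B\"uning and X.~Zhao. Minimal false quantified Boolean formulas. In \emph{SAT 2006}, LNCS 4121, pages 339--352. Springer, 2006.

\bibitem{KBZ07} H.~Kleine B\"uning and X.~Zhao. An extension of deficiency and minimal unsatisfiability of quantified Boolean formulas. \emph{Journal on Satisfiability, Boolean Modeling and Computation}, 3:115--123, 2007.

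\bibitem{KBZ08} H.~Kleine B\"uning and X.~Zhao. Computational complexity of quantified Boolean formulas with fixed maximal deficiency. \emph{Theoretical Computer Science}, 407:448--457, 2008.

\bibitem{Ku03} O.~Kullmann. Lean clause-sets: Generalizations of minimally unsatisfiable clause-sets. \emph{Discrete Applied Mathematics}, 130:209--249, 2003.

\bibitem{KZ13} O.~Kullmann and X.~Zhao. On Davis--Putnam reductions for minimally unsatisfiable clause-sets. \emph{Theoretical Computer Science}, 492:70--87, 2013. arXiv:1202.2600.

\bibitem{No05} S.~Norine. \emph{Matching Structure and Pfaffian Orientations of Graphs}. PhD thesis, Georgia Institute of Technology, 2005.

\bibitem{PRA01} G.~Peterson, J.~Reif, and S.~Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. \emph{Computers \& Mathematics with Applications}, 41:957--992, 2001.

\bibitem{Sz04} S.~Szeider. Minimal unsatisfiable formulas with bounded clause-variable difference are fixed-parameter tractable. \emph{Journal of Computer and System Sciences}, 69:656--674, 2004.

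\end{thebibliography}

\end{document}
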